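\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\In}{In}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\dt}{\frac{dt}{t}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\title[Dicritical bases for plane branches]{A short proof of the existence of
dicritical bases of K\"ahler differentials for plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fortuny Ayuso and Rib\'on proved that the set of values of K\"ahler
differentials of a singular plane branch is generated, in a suitable sense, by
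the values of $dx$, $dy$ and finitely many dicritical $1$-forms. We give a short
proof, based on the initial form of a $1$-form at each characteristic exponent.
It shows that no special construction of the basis is needed: apart from the two
lowest values, every $1$-form that attains a generator and satisfies a natural
bound on its degree in $y$ is dicritical in the required way.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a singular irreducible germ of holomorphic curve in $(\C^2,0)$.
In suitable coordinates it has a primitive parametrization
\begin{equation*}
\Gamma(t)=\Big(t^n,\ \sum_{\beta\ge\beta_1}a_\beta t^\beta\Big),
\qquad 2\le n<\beta_1,\quad n\nmid\beta_1,\quad a_{\beta_1}\ne0 .
\end{equation*}
The \emph{value} of a function $h\in\C\{x,y\}$ is $\nu(h)=\ord_t(h\circ\Gamma)$.
The value of a germ of holomorphic $1$-form $\omega$ is $\nu(\omega)=\ord_t w$,
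where $\Gamma^*\omega=w(t)\,dt/t$. Our subject is the set $\Lambda$ of finite
values of $1$-forms. Delorme \cite{D} analyzed it for branches with one
characteristic exponent, and the analytic classification of Hefez and Hernandes
\cite{HH} is built on it. Fortuny Ayuso and Rib\'on \cite{FR} described it for
every branch in terms of dicritical foliations. We give a short proof of their
theorem, whose statement is recalled in the following subsections.

\subsection{The semigroup}
Let $\Sg$ be the semigroup of finite values of functions vanishing at the origin.
Starting from $e_0=n$, define
\begin{equation*}
\beta_j=\min\{\beta: a_\beta\ne0,\ e_{j-1}\nmid\beta\},\quad
e_j=\gcd(e_{j-1},\beta_j),\quad n_j=\frac{e_{j-1}}{e_j}\ge2
\end{equation*}
for $1\le j\le g$, where $g$ is the first index with $e_g=1$. The minimal
generators of $\Sg$ are $n,\ob_1,\dots,\ob_g$ (cf.\ \cite[Chapter II]{Z}), where
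$\ob_1=\beta_1$ and
\begin{equation}\label{equ:rec}
\ob_{j+1}=n_j\ob_j+\delta_j,\qquad \delta_j:=\beta_{j+1}-\beta_j
\qquad(1\le j<g).
\end{equation}
We put $\beta_{g+1}=\ob_{g+1}=\infty$. Clearly $\Sg\subset\Lambda$,
$\Lambda+\Sg\subset\Lambda$ and $\min\Lambda=n$.

\subsection{Collections and their bases}
The notions of generation in \cite{FR} correspond to three kinds of \emph{moves}
on positive integers:
\begin{itemize}[leftmargin=4em]
\item[$(\Sg)$] $\lambda\mapsto\lambda+\gamma$, where $\gamma\in\Sg$;
\item[$(\mathcal C)$] $\lambda\mapsto\lambda+\ob_{j+1}-\ob_j$, where $1\le j<g$
and $\lambda\le\ob_j$;
\item[$(\mathcal C^w)$] the previous move, allowed only if
$\lambda\equiv\beta_j \pmod{e_{j-1}}$.
\end{itemize}

\begin{defi}
Let $\mathcal J\in\{\Sg,\mathcal C^w,\mathcal C\}$. A
\emph{$\mathcal J$-collection} is a set of positive integers that is stable under
the moves $(\Sg)$ and $(\mathcal J)$. Its \emph{$\mathcal J$-basis} is the set of
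its elements that are not obtained from another element by one of these moves.
\end{defi}

The moves are strictly increasing, so the $\mathcal J$-basis generates the
collection and lies in every generating set. The outcome of a move $(\mathcal C)$
is at most $\ob_{j+1}$, so this move can be iterated. Thus a
$\mathcal C$-collection containing some $\lambda\le\ob_j$ contains
$\lambda+\ob_k-\ob_j$ for all $j\le k\le g$, which is the condition as written in
\cite{FR}.

\begin{teo}[{\cite[Theorem 1.1]{FR}}]\label{teo:collection}
The set $\Lambda$ is a $\mathcal C$-collection.
\end{teo}

Hence $\Lambda$ has a $\mathcal C$-basis, a $\mathcal C^w$-basis and an
$\Sg$-basis, each one contained in the next. A \emph{$\mathcal J$-basis of
$1$-forms} is a list of $1$-forms whose values enumerate the $\mathcal J$-basis of
$\Lambda$.

\subsection{Bases of dicritical forms}
Write $y_j(t)=\sum_{\beta<\beta_j}a_\beta t^\beta$ for $1\le j\le g+1$.

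\begin{defi}\label{def:fan}
Let $1\le j\le g$. A nonzero $1$-form $\omega$ \emph{fans $\Gamma$ to genus $j$}
if there is a holomorphic map
\begin{equation*}
\mathcal P(t,s)=\Big(t^n,\ y_j(t)+st^{\beta_j}
+\sum_{r\ge1}b_r(s)\,t^{\beta_j+re_j}\Big)
\end{equation*}
on a neighborhood of $\{0\}\times\C^*$ such that $\mathcal P(\cdot,s)$
parametrizes an invariant curve of $\omega=0$ for each $s\in\C^*$.
\end{defi}

Such a form has infinitely many invariant branches, so it is dicritical. The main
theorem is the following.

\begin{teo}[{\cite[Theorem 1.2 and Proposition 6.5]{FR}}]\label{teo:main}
Let $\mathcal J\in\{\mathcal C,\mathcal C^w\}$. There is a $\mathcal J$-basis of
$1$-forms $(dx,dy,\Omega_3,\dots,\Omega_m)$ in which each $\Omega_i$, $i\ge3$,
fans $\Gamma$ to genus $\max\{1\le j\le g:\ob_j<\nu(\Omega_i)\}$.
\end{teo}

We derive it from a sharper statement. For $0\le j\le g$, let
\begin{equation*}
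\M_j=\{A\,dx+B\,dy:\ A,B\in\C\{x\}[y],\ \ \deg_yA,\ \deg_yB<n/e_j\}.
\end{equation*}

\begin{teo}\label{teo:every}
Let $1\le j\le g$, and let $\lambda$ be an element of the $\mathcal C^w$-basis of
$\Lambda$ with $\ob_j<\lambda\le\ob_{j+1}$. Then every $\omega\in\M_j$ of value
$\lambda$ fans $\Gamma$ to genus $j$.
\end{teo}

One Weierstrass division turns any form of value $\lambda$ into such an $\omega$
(Lemma \ref{lem:division}). The same tools give one more result.

\begin{teo}\label{teo:sum}
None of $n,\ob_1,\dots,\ob_g$ is a sum of two elements of $\Lambda$.
\end{teo}

As $\Sg\subset\Lambda$, these numbers belong to the $\Sg$-basis of $\Lambda$,
which is \cite[Theorem 1.3]{FR}.

\subsection{Idea of the proof}
We substitute $x=t^n$, $y=y_j(t)+st^{\beta_j}$ in a form of $\M_j$ and keep the
term of lowest order in $t$. If this term does not already determine the value of
the form, then it has one of two explicit shapes. The first shape makes the form
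fan $\Gamma$. In all other cases, a value in the range of Theorem \ref{teo:every}
is reached by a move from a smaller one. Besides Weierstrass division and the
existence theorem for holomorphic differential equations, we use only Zariski's
computation of $\Sg$.

\begin{rem}
In \cite{FR}, Theorems \ref{teo:collection} and \ref{teo:main} come from an
algorithm that processes the coefficients $a_\beta$ one at a time. Its analysis
requires a calculus of ``leading variables'', partly imported from \cite{FR2}, and
eight conditions that have to be carried through every stage. Our proof uses none
of this. It does keep several ideas of \cite{FR}: the modules $\M_j$, their
expansion in powers of approximate roots, and the two ways in which terms of the
expansion can have congruent values \cite[Proposition 4.2]{FR}. The positive
number $c$ of Proposition \ref{pro:initial} takes the place of their increasing
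$c$-sequences. We do not discuss the singular directions of \cite[Section 7]{FR},
which are defined through the stages of the algorithm.
\end{rem}

\begin{rem}
The case $g=1$ of Theorem \ref{teo:main} is due to Cano, Corral and
Senovilla-Sanz \cite{CCS}. The divisorial order and the initial form used below
extend tools of their paper to all characteristic exponents. For arbitrary $g$,
Corral, Hernandes and Hernandes \cite{CHH} give a dicriticalness criterion for
certain forms built from semiroots, also under a bound on the degree in $y$.
De Abreu and Hernandes \cite{AH} compare the values of a form on $\Gamma$ and on
its semiroots, by means of the ``magic matrix'' of \cite{BMT}; this comparison is
continued in \cite{A}. Proposition \ref{pro:initial}(c) is a counterpart of their
estimates, obtained here from a first order Taylor expansion.
\end{rem}

Section \ref{sec:basic} fixes the notation. Initial forms are computed in section
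\ref{sec:initial}. In section \ref{sec:values} we exhibit elements of $\Lambda$
and obtain Theorem \ref{teo:collection}. The other three theorems are proved in
section \ref{sec:generators}.

\section{Approximate roots and divisorial orders}\label{sec:basic}

By \eqref{equ:rec} and induction, $\ob_j\equiv\beta_j\pmod{e_{j-1}}$. Hence every
multiple of $e_j$ is congruent modulo $e_{j-1}$ to exactly one of
$0,\ob_j,\dots,(n_j-1)\ob_j$. Note also that $e_j\nmid\delta_j$ for $j<g$.

For $1\le j\le g+1$, define $f_j\in\C\{x\}[y]$ by
\begin{equation}\label{equ:root}
f_j(t^n,y)=\prod_z\,(y-z(t)),
\end{equation}
where $z$ runs over the $n/e_{j-1}$ distinct series $y_j(\zeta t)$ with
$\zeta^n=1$. It is a Weierstrass polynomial of degree $n/e_{j-1}$. The polynomial
$f_{g+1}$ is an equation of $\Gamma$, and $\nu(f_j)=\ob_j$ by
\cite[Chapter II, \S3]{Z}. Euclidean division by $f_j$ gives
\begin{equation*}
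\M_j=\bigoplus_{i=0}^{n_j-1}f_j^{\,i}\,\M_{j-1}\qquad(1\le j\le g).
\end{equation*}
We denote by $L_j\subset\Lambda$ the set of finite values of the forms in $\M_j$.

\begin{lem}\label{lem:division}
Let $0\le j\le g$. Every $\lambda\in\Lambda$ with $\lambda\le\ob_{j+1}$ belongs
to $L_j$.
\end{lem}

\begin{proof}
By Weierstrass division, a form of value $\lambda$ can be written as
$\omega+f_{j+1}\eta$ with $\omega\in\M_j$. Since
$\nu(f_{j+1}\eta)\ge\ob_{j+1}+n>\lambda$, we have $\nu(\omega)=\lambda$.
\end{proof}

\begin{defi}
For $1\le j\le g$, let $\pi_j(t,s)=(t^n,\,y_j(t)+st^{\beta_j})$. Given a $1$-form
$\omega\ne0$, write
\begin{equation}\label{equ:pull}
\pi_j^*\omega=t^k\Big(p(t,s)\dt+q(t,s)\,ds\Big),
\end{equation}
where $p,q$ are holomorphic near $\{0\}\times\C$ and not both divisible by $t$.
The \emph{divisorial order} and the \emph{initial form} of $\omega$ are
\begin{equation*}
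\mu_j(\omega)=k,\qquad \In_j(\omega)=p(0,s)\dt+q(0,s)\,ds .
\end{equation*}
\end{defi}

The map $\pi_j$ depends on $t$ only through $t^{e_j}$. So the same holds for $p$
and $q$, and $e_j$ divides $k$. We write $\doteq$ for equality up to a nonzero
constant factor. The symbol $O(t^r)$ stands for a function divisible by $t^r$, or
for a form whose coefficients in $dt/t$ and $ds$ are divisible by $t^r$.

We have $\Gamma(t)=\pi_j(t,\sigma(t))$ for a series $\sigma$ with
$\sigma(0)=a_{\beta_j}\ne0$. Thus
$\Gamma^*\omega=t^k\big(p(t,\sigma)+q(t,\sigma)\,t\sigma'\big)\,dt/t$, and
\begin{equation}\label{equ:compare}
\nu(\omega)\ge\mu_j(\omega),\quad\text{with equality if and only if }
p(0,a_{\beta_j})\ne0 .
\end{equation}

Finally, there is $\gamma_j\in\C^*$ such that
\begin{equation}\label{equ:in_root}
f_j\circ\pi_j=t^{\ob_j}\big(\gamma_j s+O(t)\big).
\end{equation}
Indeed, the factor $y-y_j$ of \eqref{equ:root} becomes $st^{\beta_j}$. For any
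other factor, $y_j-z$ is a nonzero polynomial of degree less than $\beta_j$, so
the lowest term of that factor does not involve $s$. Setting $s=\sigma(t)$
identifies the exponent of $t$ as $\nu(f_j)=\ob_j$.

\section{Initial forms}\label{sec:initial}

\begin{pro}\label{pro:initial}
Let $1\le j\le g$.
\begin{enumerate}[(a)]
\item Every nonzero $\omega\in\M_{j-1}$ satisfies $\nu(\omega)=\mu_j(\omega)$ and
is of one of the following two kinds, where $c$ is a positive real number:
\begin{align}
\In_j(\omega)&\doteq\dt, & \mu_j(\omega)&\equiv0 \pmod{e_{j-1}};\tag{I}\\
\In_j(\omega)&\doteq ds+cs\dt, & \mu_j(\omega)&\equiv\ob_j \pmod{e_{j-1}}.\tag{II}
\end{align}
\item Let $\omega=\sum_{i=0}^{n_j-1}f_j^{\,i}\omega_i\ne0$ with
$\omega_i\in\M_{j-1}$. Then
\begin{equation}\label{equ:min}
\mu_j(\omega)=\min_i\nu(f_j^{\,i}\omega_i).
\end{equation}
If $\nu(\omega)>\mu_j(\omega)$, then one of the following holds:
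\begin{align}
\In_j(\omega)&\doteq s^m\,ds, && m\ge0;\tag{D}\\
\In_j(\omega)&\doteq s^{n_j-1}ds+c\,\big(s^{n_j}-a_{\beta_j}^{n_j}\big)\dt,
&& c>0.\tag{N}
\end{align}
In case \textup{(N)}, $\mu_j(\omega)=(n_j-1)\ob_j+\lambda'$ for some
$\lambda'\in\Lambda$ with $\lambda'\equiv\beta_j\pmod{e_{j-1}}$.
\item If $j<g$ and $0\ne\omega\in\M_j$, then
$\nu(\omega)\le\mu_j(\omega)+\delta_j$. If the inequality is strict, then $e_j$
divides $\nu(\omega)$.
\end{enumerate}
\end{pro}

\begin{proof}
In (a), the equality $\nu(\omega)=\mu_j(\omega)$ follows from (I) or (II) by
\eqref{equ:compare}. For $j=1$ we have $y_1=0$, so
\begin{equation*}
\pi_1^*dx=nt^n\dt,\qquad \pi_1^*dy=t^{\beta_1}\Big(ds+\beta_1s\dt\Big).
\end{equation*}
Nonzero forms $A(x)\,dx$ and $B(x)\,dy$ are therefore of kinds (I) and (II)
respectively, and their orders differ since $n\nmid\beta_1$. This proves (a) for
$j=1$. We now assume (a) for $j$. We deduce (b) and, if $j<g$, both (c) and
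statement (a) for $j+1$.

\medskip
\textbf{1. Expansion in powers of $f_j$.}
By (a) and \eqref{equ:in_root}, each nonzero term $f_j^{\,i}\omega_i$ has
divisorial order equal to its value. If $\omega_i$ is of kind (I), this order is
congruent to $i\ob_j$ modulo $e_{j-1}$ and the initial form is
$\doteq s^i\,dt/t$. If $\omega_i$ is of kind (II), the order is congruent to
$(i+1)\ob_j$ and the initial form is $\doteq s^i(ds+cs\,dt/t)$. So the minimum in
\eqref{equ:min} is attained by at most one term of each kind. The initial forms of
two such terms cannot cancel, as only one of them involves $ds$. This proves
\eqref{equ:min}.

Suppose $\nu(\omega)>\mu_j(\omega)$. Then the minimum is attained twice, by a term
of kind (II) and index $m$, and by a term of kind (I) and index
$r\equiv m+1\pmod{n_j}$. Thus
\begin{equation*}
\In_j(\omega)\doteq s^m\,ds+(cs^{m+1}+bs^r)\dt,\qquad b\in\C^*,
\end{equation*}
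and $cs^{m+1}+bs^r$ vanishes at $a_{\beta_j}$ by \eqref{equ:compare}. If
$m<n_j-1$, then $r=m+1$ and $b=-c$, which is (D). If $m=n_j-1$, then $r=0$ and we
get (N), with $\lambda'=\nu(\omega_{n_j-1})$.

\medskip
\textbf{2. From $\beta_j$ to $\beta_{j+1}$.}
Let $j<g$ and $0\ne\omega\in\M_j$. We keep the notation \eqref{equ:pull} and put
$\delta=\delta_j$. We have
\begin{equation*}
\pi_{j+1}(t,u)=\pi_j\big(t,\varphi(t)+ut^\delta\big),\qquad
\varphi:=t^{-\beta_j}(y_{j+1}-y_j)\in\C[t^{e_j}],
\end{equation*}
and $\varphi(0)=a_{\beta_j}$. Substitute $s=\varphi+ut^\delta$ and
$ds=(t\varphi'+\delta ut^\delta)\,dt/t+t^\delta du$ in \eqref{equ:pull}. Taylor's
formula gives
\begin{equation*}
t^{-k}\pi_{j+1}^*\omega
=h(t)\dt+t^\delta\Big(q_0\,du+(p_1+\delta q_0)\,u\dt\Big)+O(t^{\delta+1}),
\end{equation*}
where
\begin{equation}\label{equ:linear}
h=p(t,\varphi)+q(t,\varphi)\,t\varphi',\quad q_0=q(0,a_{\beta_j}),\quad
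p_1=\frac{\partial p}{\partial s}(0,a_{\beta_j}).
\end{equation}
As $h$ is a series in $t^{e_j}$ and $e_j\nmid\delta$, we have $\ord h\ne\delta$.

If $\ord h<\delta$, then $\In_{j+1}(\omega)\doteq dt/t$, and
$\mu_{j+1}(\omega)=k+\ord h$ is a multiple of $e_j$. This is kind (I).

If $\ord h>\delta$ (possibly $h=0$), then $p(0,a_{\beta_j})=h(0)=0$. So $\omega$
satisfies (D) or (N), by \eqref{equ:compare} and (b). In both cases $q_0\ne0$,
and $p_1/q_0$ equals $0$ or $n_jc$ respectively. Hence
$\In_{j+1}(\omega)\doteq du+c'u\,dt/t$ with $c'=\delta+p_1/q_0>0$, and
$\mu_{j+1}(\omega)=k+\delta\equiv\ob_{j+1}\pmod{e_j}$. This is kind (II).

So (a) holds for $j+1$. In particular
$\nu(\omega)=\mu_{j+1}(\omega)=k+\min(\ord h,\delta)$, which gives (c).
\end{proof}

\begin{example}
Take $\Gamma(t)=(t^6,t^9+t^{10})$, so that $n_1=2$, $\delta_1=1$ and
$f_2=y^2-x^3$. Both cases of (b) occur:
\begin{equation*}
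\pi_1^*(2x\,dy-3y\,dx)=2t^{15}ds,\qquad
\pi_1^*df_2=2t^{18}\Big(s\,ds+9(s^2-1)\dt\Big).
\end{equation*}
The values of these two forms are $15+\delta_1$ and $18+\delta_1$.
\end{example}

Case (D) is the dicritical one.

\begin{lem}\label{lem:fan}
If $\In_j(\omega)\doteq s^m\,ds$, then $\omega$ fans $\Gamma$ to genus $j$.
\end{lem}

\begin{proof}
Put $\tau=t^{e_j}$. In \eqref{equ:pull} we have $p=\tau P(\tau,s)$ and
$q=Q(\tau,s)$, with $P,Q$ holomorphic and $Q(0,s)\doteq s^m$. The equation
$\pi_j^*\omega=0$ reads $ds/d\tau=-P/(e_jQ)$, and its right-hand side is
holomorphic near $\{0\}\times\C^*$. Its solution $\rho(\tau,s)$ with
$\rho(0,s)=s$ is holomorphic in both variables near $\{0\}\times\C^*$. The map
$\mathcal P(t,s)=\pi_j(t,\rho(t^{e_j},s))$ satisfies Definition \ref{def:fan}.
\end{proof}

\section{Values in the semimodule}\label{sec:values}

\begin{pro}\label{pro:values}
Let $1\le j\le g$, and let $k>(n_j-1)\ob_j-n$ be a multiple of $e_j$.
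\begin{enumerate}[(a)]
\item $L_{j-1}$ contains every integer greater than $\ob_j-n$ that is congruent to
$0$ or to $\ob_j$ modulo $e_{j-1}$.
\item We have $k\in i\ob_j+L_{j-1}$ for some $0\le i\le n_j-2$. In particular,
$k\in L_j$.
\item If $j<g$ and $k\in i\ob_j+L_{j-1}$ for two different indices
$0\le i\le n_j-1$, then $k+\delta_j\in L_j$.
\end{enumerate}
\end{pro}

\begin{proof}
For $j=1$, the forms $x^r dx$ and $x^r dy$ give (a), since $\beta_1>n$. We assume
(a) for $j$ and deduce (b) and, if $j<g$, both (c) and statement (a) for $j+1$.

There are exactly two indices $0\le i\le n_j-1$ for which $k-i\ob_j$ is congruent
to $0$ or to $\ob_j$ modulo $e_{j-1}$. For each of them, (a) says that
\begin{equation}\label{equ:two}
k>(i+1)\ob_j-n\quad\Longrightarrow\quad k\in i\ob_j+L_{j-1}.
\end{equation}
The smaller index is at most $n_j-2$, so it satisfies this inequality. This
proves (b).

In (c), we have two forms of value $k$ in different summands
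$f_j^{\,i}\M_{j-1}$. A linear combination of them with nonzero coefficients has
value greater than $k$, and its divisorial order is $k$ by \eqref{equ:min}. By
Proposition \ref{pro:initial}(c), the forms of $\M_j$ with $\mu_j=k$ have value at
most $k+\delta_j$. Choose one of them, $\omega$, of maximal value, so that
$k<\nu(\omega)\le k+\delta_j$. If $\nu(\omega)<k+\delta_j$, then $e_j$ divides
$\nu(\omega)$, and (b) provides $\theta$ in some $f_j^{\,i}\M_{j-1}$ with
$\nu(\theta)=\nu(\omega)$. By \eqref{equ:min}, $\mu_j(\theta)=\nu(\theta)>k$.
Subtracting a constant multiple of $\theta$ from $\omega$ then raises its value
and preserves its divisorial order, against maximality. Thus
$\nu(\omega)=k+\delta_j$.

Finally, let $j<g$ and $\lambda>\ob_{j+1}-n$. If $e_j$ divides $\lambda$, then
$\lambda\in L_j$ by (b). If $\lambda\equiv\ob_{j+1}\pmod{e_j}$, then
$k:=\lambda-\delta_j$ is a multiple of $e_j$ greater than $n_j\ob_j-n$. So
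\eqref{equ:two} applies to both indices, and $\lambda\in L_j$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:collection}]
We know that $\Lambda+\Sg\subset\Lambda$. Let $1\le j<g$ and $\lambda\in\Lambda$
with $\lambda\le\ob_j$. By Lemma \ref{lem:division}, $\lambda\in L_{j-1}$, and so
$e_j$ divides $\lambda$ by Proposition \ref{pro:initial}(a). The number
$k=\lambda+(n_j-1)\ob_j$ lies in $i\ob_j+L_{j-1}$ for $i=n_j-1$, and also for some
$i\le n_j-2$ by Proposition \ref{pro:values}(b). By Proposition
\ref{pro:values}(c), $\Lambda$ contains $k+\delta_j=\lambda+\ob_{j+1}-\ob_j$.
\end{proof}

\section{Generators of the semimodule}\label{sec:generators}

\subsection{The forms of a basis}

\begin{proof}[Proof of Theorem \ref{teo:every}]
Write $\omega=\sum_i f_j^{\,i}\omega_i$ as in Proposition \ref{pro:initial}(b).
By hypothesis $\lambda\notin\Lambda+\Sg$, and in particular
$\lambda-n\notin\Lambda$.

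\medskip
\textbf{1. We have $\lambda>\mu_j(\omega)$.}
Otherwise $\lambda=i\ob_j+\nu(\omega_i)$ for some $i$, by \eqref{equ:min}. Since
$\lambda\notin\Lambda+\Sg$, we get $i=0$. By Proposition \ref{pro:initial}(a),
$\lambda$ is congruent to $0$ or to $\ob_j$ modulo $e_{j-1}$, and hence so is
$\lambda-n$. As $\lambda-n>\ob_j-n$, Proposition \ref{pro:values}(a) gives
$\lambda-n\in\Lambda$, a contradiction.

\medskip
\textbf{2. Case \textup{(N)} does not occur.}
Otherwise $\lambda>\mu_j(\omega)=(n_j-1)\ob_j+\lambda'$, with
$\lambda'\in\Lambda$ and $\lambda'\equiv\beta_j\pmod{e_{j-1}}$. If $e_j$ divided
$\lambda$, Proposition \ref{pro:values}(b) would give $\lambda-n\in\Lambda$. So
$e_j\nmid\lambda$, which forces $j<g$. Now Proposition \ref{pro:initial}(c) yields
\begin{equation*}
\lambda=\mu_j(\omega)+\delta_j=\lambda'+\ob_{j+1}-\ob_j .
\end{equation*}
Since $\lambda\le\ob_{j+1}$, we have $\lambda'\le\ob_j$. Thus $\lambda$ comes from
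$\lambda'$ by a move $(\mathcal C^w)$, a contradiction.

\medskip
By Proposition \ref{pro:initial}(b), $\omega$ satisfies (D), and Lemma
\ref{lem:fan} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Lemma \ref{lem:division}, the elements of $\Lambda$ not exceeding $\beta_1$ lie
in $L_0$. They are $\beta_1$ and the positive multiples of $n$ below it. A move
$(\Sg)$ reaches all of them except $n$ and $\beta_1$. A move $(\mathcal C)$ reaches
none of them, because $\ob_{j+1}-\ob_j>\beta_1$. So in this range the
$\mathcal J$-basis consists of $n=\nu(dx)$ and $\beta_1=\nu(dy)$.

Any other element $\lambda$ of the $\mathcal J$-basis belongs to the
$\mathcal C^w$-basis and satisfies $\ob_j<\lambda\le\ob_{j+1}$ for a unique
$1\le j\le g$. Lemma \ref{lem:division} provides a form in $\M_j$ of value
$\lambda$, and it fans $\Gamma$ to genus $j$ by Theorem \ref{teo:every}.
\end{proof}

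\begin{rem}
The bases can be computed by linear algebra. Put $N=(n_g-1)\ob_g$. By Proposition
\ref{pro:values}(b), $\Lambda$ contains all integers greater than $N-n$, so no
element of a basis exceeds $N$. Only finitely many of the forms $x^ay^b\,dx$ and
$x^ay^b\,dy$ with $b<n/e_j$ have value at most $N$. Gaussian elimination on their
pull-backs modulo $t^{N+1}\,dt/t$ gives $L_j\cap[1,N]$, together with a polynomial
form in $\M_j$ for each of these values. For $j=g$ this determines $\Lambda=L_g$,
and hence its bases. Theorem \ref{teo:every} applies to the forms so obtained.
\end{rem}

\begin{rem}
The companion curves of \cite[Propositions 6.4 and 6.5]{FR} can also be recovered.
Let $\omega\in\M_j$ have its value in the $\Sg$-basis, with
$\ob_j<\nu(\omega)\le\ob_{j+1}$. Step 1 above still applies, so $\omega$ satisfies
(D) or (N). Let $\rho=a_{\beta_j}+\sum_{r\ge1}\rho_rt^r$. The formal curve
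$\pi_j(t,\rho(t))$ is invariant if and only if $p(t,\rho)+q(t,\rho)\,t\rho'=0$. The
constant term of this series vanishes. In the notation \eqref{equ:linear}, its
coefficient of $t^r$ is $(p_1+rq_0)\rho_r$ plus a polynomial in
$\rho_1,\dots,\rho_{r-1}$. Since $q_0\ne0$ and $p_1/q_0\ge0$, there is exactly one
solution. By uniqueness it is invariant under $t\mapsto\zeta t$ for
$\zeta^{e_j}=1$, so it is a series in $t^{e_j}$. Thus $\omega$ has a unique formal
invariant curve whose Puiseux series agrees with that of $\Gamma$ up to and
including the exponent $\beta_j$, and this curve is equisingular to $f_{j+1}=0$.
\end{rem}

\subsection{The generators of the semigroup}

\begin{proof}[Proof of Theorem \ref{teo:sum}]
The claim is clear for $n=\min\Lambda$. Suppose $\ob_j=\nu(\omega)+\nu(\eta)$. By
Lemma \ref{lem:division} we may take $\omega,\eta\in\M_{j-1}$. Since
$e_{j-1}\nmid\ob_j$, one of them is of kind (I) and the other of kind (II). Hence
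\begin{equation*}
\pi_j^*(\omega\wedge\eta)\doteq t^{\ob_j}\big(1+O(t)\big)\dt\wedge ds,
\qquad \pi_j^*(dx\wedge dy)=nt^{n+\beta_j}\dt\wedge ds .
\end{equation*}
Writing $\omega\wedge\eta=H\,dx\wedge dy$ and using \eqref{equ:rec}, we obtain
\begin{equation*}
\nu(H)+n=\ob_j-\beta_j=\sum_{i<j}(n_i-1)\ob_i
=\nu\Big(\prod_{i<j}f_i^{\,n_i-1}\Big).
\end{equation*}
But the products $f_1^{k_1}\cdots f_g^{k_g}$ with $0\le k_i<n_i$ generate
$\C\{x,y\}/(f_{g+1})$ over $\C\{x\}$, and their values are pairwise incongruent
modulo $n$. So each of these values is the least value of a function in its class
modulo $n$. This contradicts the last equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M.~O.~R. de Abreu,
\emph{Values of differentials of plane branches: block decomposition and
semiroots}, arXiv:2611.07255.

\bibitem{AH} M.~O.~R. de Abreu and M.~E. Hernandes,
\emph{On the analytic invariants and semiroots of plane branches},
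arXiv:2104.11352.

\bibitem{BMT} J. Brian\c{c}on, Ph. Maisonobe and T. Torrelli,
\emph{Matrice magique associ\'ee \`a un germe de courbe plane et division par
l'id\'eal jacobien}, Ann. Inst. Fourier \textbf{57} (2007), 919--953.

\bibitem{CCS} F. Cano, N. Corral and D. Senovilla-Sanz,
\emph{Analytic semiroots for plane branches and singular foliations},
Bull. Braz. Math. Soc. (N.S.) \textbf{54} (2023).

\bibitem{CHH} N. Corral, M.~E. Hernandes and M.~E.~R. Hernandes,
\emph{Dicritical foliations and semiroots of plane branches}, arXiv:2304.01047.

\bibitem{D} C. Delorme,
\emph{Sur les modules des singularit\'es des courbes planes},
Bull. Soc. Math. France \textbf{106} (1978), 417--446.

\bibitem{FR} P. Fortuny Ayuso and J. Rib\'on,
\emph{Constructive solution of Zariski's moduli problem for plane branches},
arXiv:2405.13958.

\bibitem{FR2} P. Fortuny Ayuso and J. Rib\'on,
\emph{Explicit computation of the generic component of the analytic moduli of a
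plane branch}, arXiv:2405.09684.

\bibitem{HH} A. Hefez and M.~E. Hernandes,
\emph{The analytic classification of plane branches},
Bull. Lond. Math. Soc. \textbf{43} (2011), 289--298.

\bibitem{Z} O. Zariski,
\emph{The moduli problem for plane branches}, University Lecture Series, vol.~39,
Amer. Math. Soc., 2006.

\end{thebibliography}
\end{document}
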